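\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Viscous shallow water equations]{Global regularity of the two-dimensional viscous shallow water equations in the absence of mass concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-dimensional shallow water equations with the viscous force $\nu h\Delta u$. The system is critical with respect to the mass, and its global regularity for large data is an open problem. We prove that a smooth periodic solution is global if its mass is below a threshold that depends only on $\nu$ and on the $L^1$-norm of the initial vorticity. The velocity may be arbitrarily large and rotational, and dry regions are allowed. For data of any size, we show that a singularity can form only if a definite amount of mass concentrates. All smooth solutions are global when the pressure is weaker than the hydrostatic one by an arbitrarily slowly growing factor.
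\end{abstract}
\maketitle

\section{Introduction}

The shallow water equations describe a thin layer of fluid through its depth and its mean horizontal velocity. Several viscous terms are in use, among them $\dv(h\na u)$, $\dv(hD(u))$ and $h\Delta u$ (see \cite{BDM,LPZ,Lions}). The last one corresponds to a constant eddy viscosity in the velocity equation. On $\T^2=\R^2/\mathbb Z^2$ it gives
\begin{equation}\label{SW}
\left\{\begin{array}{l}
\partial_th+\dv(hu)=0,\qquad x\in\T^2,\ t>0,\\[1mm]
\partial_tu+u\cdot\na u+\na h=\nu\Delta u,\\[1mm]
h(x,0)=h_0(x)\ge0,\quad u(x,0)=u_0(x),
\end{array}\right.
\end{equation}
where $h$ is the depth multiplied by the gravitational constant, $u$ is the velocity and $\nu>0$.

It is not known whether all smooth solutions of \eqref{SW} are global. The viscous term does not dissipate the physical energy, so the usual starting point of a large data theory is missing. The available a priori bounds are those on the mass $\|h\|_{L^1}$ and on $\|\curl u\|_{L^1}$. Both are invariant under the scaling $(h,u)\mapsto(\lambda^2h,\lambda u)(\lambda x,\lambda^2t)$, and neither controls the potential part of $u$.

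Orenga \cite{Orenga} constructed global weak solutions for this model under a smallness condition that involves both the velocity and the depth; see also \cite{CO} and \cite[Chapter 8]{Lions}. Li, Pan and Zhu \cite{LPZ} obtained local classical solutions in the plane, with dry regions allowed. For viscous terms in divergence form, there are global classical solutions near rest \cite{Kloeden,Sundbye,WX}, global weak solutions based on the entropy of Bresch and Desjardins \cite{BD}, and large rotationally symmetric solutions (see \cite{HLM} and its references).

Large smooth solutions without symmetry are known for some neighbouring systems. If $h\equiv0$, then \eqref{SW} is the vector Burgers equation, which obeys a maximum principle (see \cite{GN}). The pressure destroys this principle. Vaigant and Kazhikhov treated potential flows in a low Reynolds number approximation \cite{VK1}. They also treated the compressible Navier--Stokes equations with constant shear viscosity and a bulk viscosity growing with the density \cite{VK2}; see \cite{FHL,LLY} for recent advances. The latter theory rests on the energy inequality and does not cover \eqref{SW}.

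Our first result gives global smooth solutions of \eqref{SW} with large velocity.

\begin{thm}\label{Th1}
For every $\Gamma>0$ there is $m_0(\Gamma)>0$ with the following property. If $h_0,u_0\in C^\infty(\T^2)$, $h_0\ge0$ and
\[
\|\curl u_0\|_{L^1}\le\nu\Gamma,\qquad \|h_0\|_{L^1}\le\nu^2m_0(\Gamma),
\]
then \eqref{SW} has a unique global smooth solution. Moreover, with $\bar u(t)=\int_{\T^2}u\,dx$,
\begin{equation}\label{bdd}
\sup_{t\ge0}\big(\|h(t)\|_{L^\infty}+\|u(t)-\bar u(t)\|_{L^\infty}\big)<\infty .
\end{equation}
\end{thm}

\begin{rem}
The number $\Gamma$ is arbitrary. The threshold does not depend on the potential part of $u_0$, on $\|\curl u_0\|_{L^\infty}$ or on $\|h_0\|_{L^\infty}$. The theorem therefore does not follow from the stability of a given Burgers flow. We know of no earlier published result for \eqref{SW} that allows large velocities without symmetry.
\end{rem}

For arbitrary data, the same threshold identifies the only possible mechanism of blow-up.

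\begin{thm}\label{Th2}
Let $h_0,u_0\in C^\infty(\T^2)$, $h_0\ge0$ and $\|\curl u_0\|_{L^1}\le\nu\Gamma$. If the maximal existence time $T^*$ of the smooth solution of \eqref{SW} is finite, then for every $r>0$,
\[
\limsup_{t\uparrow T^*}\ \sup_{x}\int_{B(x,r)}h(y,t)\,dy\ \ge\ \nu^2m_0(\Gamma).
\]
In particular, the solution continues as long as $h(t)$ stays uniformly integrable.
\end{thm}

\begin{rem}
We do not exclude such concentration. Global regularity of \eqref{SW} with large mass thus remains open, as does the question whether $m_0$ can be taken independent of $\Gamma$.
\end{rem}

We next allow a general barotropic pressure $P(\rho)$. In terms of the enthalpy $h=\int_0^\rho P'(s)s^{-1}ds$, the compressible Navier--Stokes equations with viscous force $\nu\rho\Delta u$ read
\begin{equation}\label{GS}
\left\{\begin{array}{l}
\partial_th+u\cdot\na h+b(h)\dv u=0,\\[1mm]
\partial_tu+u\cdot\na u+\na h=\nu\Delta u,
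\end{array}\right.
\end{equation}
where $b(h)=P'(\rho)$. We assume that, for some $c_0>0$,
\begin{equation}\label{bass}
b\in C^\infty([0,\infty)),\qquad c_0h\le b(h)\le h .
\end{equation}
System \eqref{SW} is the case $b(h)=h$. Up to a constant factor, the density is
\begin{equation}\label{rho}
\varrho(h)=\exp\int_1^h\frac{ds}{b(s)},\qquad \varrho(0)=0 .
\end{equation}

\begin{thm}\label{Th3}
Assume \eqref{bass} and
\begin{equation}\label{osg}
\int_1^\infty\Big(\frac1{b(s)}-\frac1s\Big)ds=\infty .
\end{equation}
Then for all $h_0,u_0\in C^\infty(\T^2)$ with $h_0\ge0$, system \eqref{GS} has a unique global smooth solution, and \eqref{bdd} holds.
\end{thm}

\begin{rem}
Condition \eqref{osg} says that $P(\rho)=o(\rho^2)$, with no rate. Examples are $h=\rho/\log(e+\rho)$ and $h=\rho/\log\log(e^e+\rho)$, as well as $P=\rho^\gamma$ with $1<\gamma<2$.
\end{rem}

We now describe the proof. Let $\varphi$ be the potential of the gradient part of $u$, and rescale so that $|u|\le1$. On a space-time cylinder of size $n\gg1$, the function $\varphi$ nearly solves $\partial_t\varphi+\frac12|\na\varphi|^2=0$. The errors come from the mass and from the vortices. A merely small error is not enough. Khanin, Khmelev and Sobolevski\u{\i} \cite{KKS} showed that a bounded time-dependent potential can raise the speed of minimizers by a multiple of $\log n$, and here $n$ tends to infinity at a blow-up. We need an error that decays like a power of $n$.

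We obtain it by induction on $n$. The inductive statement is that a point where $|u|>\frac12$ must have, upstream, a point where $\varphi$ is lower by a multiple of $n$. For $n$ in a fixed large range, this follows from an $L^q$-estimate weighted by $e^{-a\varphi}$, a small power of the Cole--Hopf variable. This is the only step where the mass has to be small. The statement forces $u$ and $h$ to be polynomially small at local minima of $\varphi$. By Galilean invariance, the same holds wherever a test function touches $\varphi$ from below. Hence $\varphi$ obeys the Hopf--Lax formula up to an error $n^{1-\delta}$. The speeds of minimizers at successive scales then have summable increments, which yields the statement for larger $n$.

Several ingredients are classical. The density bound uses a local form of the effective viscous flux \cite{Hoff,Lions}, and the touching argument is that of viscosity solutions \cite{CL}. Comparing the speeds of minimizers across scales goes back to \cite{KKS}; see also \cite{CC}. The iteration over scales is in the spirit of \cite{AL}, and the inductive statement resembles the gradient estimate of \cite{SZ} for the heat equation.

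Section \ref{sec2} contains the proof of Theorem \ref{Th1}. Theorems \ref{Th2} and \ref{Th3} are proved in Section \ref{sec3}. Appendix \ref{apA} lists the standard tools, and Appendix \ref{apB} treats local existence and continuation.

\section{The proof of Theorem \ref{Th1}}\label{sec2}

We work with \eqref{GS} under \eqref{bass}. After rescaling $t$, $u$ and $h$, we may take $\nu=1$. Throughout, $\Gamma$ and $c_0$ are fixed. Constants depend only on these two numbers unless stated otherwise. We write
\[
D_t=\partial_t+u\cdot\na,\qquad u^\perp=(-u_2,u_1),\qquad \omega=\partial_1u_2-\partial_2u_1,
\]
and $\langle\cdot\rangle$ for the mean over a period cell. Balls are closed, $B_R=B(0,R)$, and
\[
Q_R=B_R\times[-R/2,0].
\]

Since $u\cdot\na u=\frac12\na|u|^2+\omega u^\perp$, we have
\begin{equation}\label{vort}
\partial_t\omega+\dv(\omega u)=\Delta\omega,\qquad \frac{d\bar u}{dt}=-\langle\omega(u-\bar u)^\perp\rangle .
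\end{equation}
In particular, $\|\omega(t)\|_{L^1}$ is nonincreasing. Let $\xi'=\bar u$, and replace $h$ and $u$ by $h(x+\xi(t),t)$ and $u(x+\xi(t),t)-\bar u(t)$. The new unknowns satisfy
\begin{equation}\label{NS}
D_th+b(h)\dv u=0,\qquad D_tu+\na h=\Delta u+\langle\omega u^\perp\rangle .
\end{equation}

Up to the end of Lemma \ref{L6}, a \emph{solution} means a smooth solution of \eqref{NS} with $h\ge0$, of any period $\Lambda$, for any $b$ obeying \eqref{bass}, such that $\int|\omega|\le\Gamma$ over a period cell at each time. The mean $\langle u\rangle$ is constant but need not vanish. Set
\[
v=\na^\perp\Delta^{-1}\omega,\qquad \Pi=\Delta^{-1}\dv(\omega u^\perp),\qquad u=\na\varphi+v,
\]
where $\Delta^{-1}$ acts on periodic functions of mean zero and $\varphi-\langle u\rangle\cdot x$ is periodic. Take the gradient part of the velocity equation and add a suitable function of time to $\varphi$. This gives
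\begin{equation}\label{HJ}
\partial_t\varphi+\tfrac12|u|^2+h+\Pi=\Delta\varphi=\dv u,
\end{equation}
or equivalently
\begin{equation}\label{Dphi}
D_t\varphi=\dv u+\tfrac12|u|^2-h-\Pi-u\cdot v .
\end{equation}

The class of solutions, together with \eqref{HJ}, is invariant under translations and under the scalings
\begin{equation}\label{scal}
(h,u,\varphi,\Pi)\mapsto(\lambda^2h,\lambda u,\varphi,\lambda^2\Pi)(\lambda x,\lambda^2t).
\end{equation}
These change $\Lambda$ to $\Lambda/\lambda$ and $b(s)$ to $\lambda^2b(s/\lambda^2)$, and they preserve the $L^1$-norms of $h$ and $\omega$. The class is also invariant under the boosts
\begin{equation}\label{boost}
\begin{gathered}
\tilde h=h(x+Vt,t),\qquad \tilde u=u(x+Vt,t)-V,\\
\tilde\varphi=\varphi(x+Vt,t)-V\cdot x-\tfrac12|V|^2t,\qquad \tilde\Pi=(\Pi+V\cdot v)(x+Vt,t).
\end{gathered}
\end{equation}

\begin{define}
Let $n\ge100$ and $0<m\le1$. A solution is \emph{$(n,m)$-admissible} if $\Lambda\ge\sqrt n$ and, for all $x\in\R^2$ and $t\in[-n,0]$,
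\[
|u(x,t)|\le\max\{1,|x|/n\},\qquad \int_{B(x,\sqrt n)}h(y,t)\,dy\le m .
\]
\end{define}

Suppose that $100\le k\le n$, $|x_1|\le n-k$ and $k-n\le t_1\le0$. Then an $(n,m)$-admissible solution, recentred at $(x_1,t_1)$, is $(k,m)$-admissible. Indeed, $|x_1+x|\le n\max\{1,|x|/k\}$.

Let $d$ be the distance on the torus of period $\Lambda$, and put
\[
J(x,t)=\int\frac{|\omega(y,t)|}{d(x,y)}\,dy,
\]
the integral being over one period cell. The gradient of the periodic Green function is bounded by $C/d$. For an admissible solution and $|x|\le2n$ we have $|u(y)|\le2+|x-y|/n$. Therefore, on $B_{2n}\times[-n,0]$,
\begin{equation}\label{Jb}
|v|+|\Pi|\le C\Big(J+\frac1n\Big),\qquad
|\langle\omega u^\perp\rangle|\le\frac{\Gamma}{\Lambda^2}\Big(1+\frac\Lambda n\Big)\le\frac Cn .
\end{equation}
Lemma \ref{Hardy} shows that, for every compactly supported Lipschitz function $f\ge0$ on $\R^2$,
\begin{equation}\label{HJb}
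\int_{\R^2} fJ\,dx\le C\int_{\R^2}\Big(|\na f|+\frac f{\sqrt n}\Big)dx .
\end{equation}

We first show that a bound on the velocity controls the other quantities.

\begin{lemma}\label{L1}
There is $L\ge1$ such that every $(n,m)$-admissible solution satisfies, for $(x,t),(y,s)\in Q_n$,
\begin{gather}
h+|\omega|+|v|+|\Pi|+|\na\varphi|\le L,\label{loc1}\\
|\varphi(x,t)-\varphi(y,s)|\le L\big(|x-y|+|t-s|+1\big).\label{loc2}
\end{gather}
Moreover, $|u(x,0)-u(0,0)|\le L|x|^{1/2}$ for $|x|\le\frac12$.
\end{lemma}

\begin{proof}
We have $|u|\le2$ on $B_{2n}\times[-n,0]$. By \eqref{vort} and Lemma \ref{para}(i), $|\omega|\le C$ on $B_{2n-1}\times[1-n,0]$. Hence $J$, $v$, $\Pi$ and $\na\varphi$ are bounded on $B_{2n-2}\times[1-n,0]$.

Let $\eta\ge0$ be a mollifier supported in $B_1$. By \eqref{HJ} and $\eta*h\le Cm$, on $B_{2n-3}\times[1-n,0]$ we have
\[
|\varphi-\eta*\varphi|+|\na\eta*\varphi|+|\partial_t(\eta*\varphi)|\le C .
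\]
This gives \eqref{loc2}.

Let $(x,t)\in Q_n$ with $h(x,t)>0$. During $[t-1,t]$ the particle path through this point stays in $B_{n+2}$, and $h>0$ along it. Put $Y=\log\varrho(h)+\varphi-\eta*\varphi$. Since $D_t\log\varrho(h)=-\dv u$, equation \eqref{Dphi} yields
\[
D_tY\le C-h .
\]
By \eqref{bass}, $\log h\le\log\varrho(h)\le c_0^{-1}\log h$ for $h\ge1$, while $\log\varrho(h)\le0$ for $h\le1$. Thus $D_tY\le-ce^{c_0Y}$ whenever $Y$ exceeds a fixed constant. After one unit of time $Y\le C$, whatever its starting value. Hence $h(x,t)\le C$.

Finally, $\partial_tu-\Delta u=-\na(h+\frac12|u|^2)-\omega u^\perp+\langle\omega u^\perp\rangle$. The H\"older bound follows from Lemma \ref{para}(ii).
\end{proof}

The next lemma is one half of the Hopf--Lax formula. It uses the sign of $h$.

\begin{lemma}\label{L2}
For an $(n,m)$-admissible solution, $x,y\in B_{n/2}$ and $-n/2\le s<t\le0$,
\begin{equation}\label{upper}
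\varphi(x,t)\le\varphi(y,s)+\frac{|x-y|^2}{2(t-s)}+C\sqrt n .
\end{equation}
\end{lemma}

\begin{proof}
Let $r=\sqrt n$, and let a subscript $r$ denote convolution with $r^{-2}\eta(\cdot/r)$. By \eqref{HJb}, $J_r\le C/r$. So on $B_{n/2}\times[-n/2,0]$ we have $|u_r|\le1$ and $|v_r|+|\Pi_r|+|\dv u_r|\le C/r$. Now \eqref{HJ}, $h\ge0$ and Jensen's inequality give
\[
\partial_t\varphi_r+\tfrac12|\na\varphi_r|^2\le C/r .
\]
Along the segment from $(y,s)$ to $(x,t)$, with velocity $V$, the derivative of $\varphi_r$ is at most $\frac12|V|^2+C/r$. Integrate, and use $|\varphi-\varphi_r|\le Lr$.
\end{proof}

We now prove the estimate that starts the induction.

\begin{lemma}\label{L3}
There are $\theta_1\in(0,1)$ and $n_1\ge100$ such that for each $n_2\ge n_1$ there is $m(n_2)\in(0,1]$ with the following property. If $n_1\le n\le n_2$, $m\le m(n_2)$, and an $(n,m)$-admissible solution satisfies
\[
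\varphi\ge\varphi(0,0)-\theta_1n\quad\text{on }Q_n,
\]
then $|u(0,0)|\le\frac12$.
\end{lemma}

\begin{proof}
Normalize $\varphi(0,0)=0$. Let $a\in(0,\frac1{256}]$ be chosen below. Put $\theta_1=a/4$ and $q=a^2n$, and assume $n\ge a^{-4}$. Then $q\ge4$, $1/q\le a^2$ and $n^{-1/2}\le a^2$. Define
\[
\zeta=\Big(1-\frac{|x|^2}{n^2}\Big)_+,\qquad f=|u|^q,\qquad w=\zeta^{2q}e^{-a\varphi},\qquad G=\zeta^2|u|,
\]
and, for $-n/2\le t\le0$,
\[
E=\int fw=\int G^qe^{-a\varphi},\qquad
\mathcal A=q\int w|u|^{q-2}|\na u|^2,\qquad \mathcal B=\int w\frac{|\na f|^2}{f}.
\]
All integrals are over $B_n$. There $G\le|u|\le1$, $e^{-a\varphi}\le e^{q/4}$ and $|\na w|\le Caw/\zeta$. We also put
\[
\mathcal R=\int G^{q-1}e^{-a\varphi},\qquad\text{so that}\qquad \int\frac{fw}{\zeta^2}+\int w|u|^{q-1}\le2\mathcal R .
\]

We have $E'=\int(wD_tf+fD_tw+fw\dv u)$ and
\[
q|u|^{q-2}u\cdot\Delta u=\Delta f-q|u|^{q-2}|\na u|^2-\Big(1-\frac2q\Big)\frac{|\na f|^2}f .
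\]
Together with \eqref{NS} and \eqref{Dphi}, this gives
\[
E'+\mathcal A+\frac12\mathcal B+\frac a2\int fw|u|^2\le I_1+I_2+I_3+I_4+I_5,
\]
where
\begin{align*}
I_1&=-\int\na f\cdot\na w,\qquad I_2=(1-a)\int fw\dv u,\qquad I_3=a\int fw(\Pi+u\cdot v),\\
I_4&=2q\int fw\,\frac{u\cdot\na\zeta}\zeta+q\int w|u|^{q-2}u\cdot\langle\omega u^\perp\rangle,\\
I_5&=a\int fwh+q\int h\dv\big(w|u|^{q-2}u\big).
\end{align*}
By Young's inequality,
\[
I_1\le\frac14\mathcal B+Ca^2\mathcal R,\qquad
I_2\le\frac12\mathcal A+\frac1q\int fw|u|^2\le\frac12\mathcal A+a^2\mathcal R .
\]
By \eqref{Jb} and \eqref{HJb},
\[
I_3\le Ca\int\Big(w|\na f|+f|\na w|+\frac{fw}{\sqrt n}\Big)\le\frac14\mathcal B+Ca^2\mathcal R .
\]
Since $q/n=a^2$, the second bound in \eqref{Jb} gives $I_4\le Ca^2\mathcal R$. Finally, $h\le L$ and $\int_{B_n}h\le Cnm$. Hence
\[
I_5\le\frac12\mathcal A+q^3\int wh^2+\int h\big(w+q|\na w|\big)\le\frac12\mathcal A+C(a,n_2)m .
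\]
As $fw|u|^2\ge G^{q+2}e^{-a\varphi}$, we obtain
\[
E'\le\int e^{-a\varphi}G^{q-1}\Big(C_1a^2-\frac a2G^3\Big)+C(a,n_2)m,
\]
with $C_1$ independent of $a$ and $n$. Fix $a$ so that $C_1a\le\frac1{256}$. Where $G\ge\frac14$, the bracket is at most $-aG/64$. Where $G<\frac14$, it is at most $a/64-aG/64$. Therefore
\[
E'+\frac a{64}E\le\frac a{64}\,\pi n^24^{1-q}e^{q/4}+C(n_2)m .
\]
We have $E(-n/2)\le\pi n^2e^{q/4}$, $e^{-an/128}\le4^{-q}$ and $e^{1/4}<4/3$. Integration over $[-n/2,0]$ thus yields
\begin{equation}\label{E0}
E(0)\le5\pi n^23^{-q}+C(n_2)m .
\end{equation}

Suppose that $|u(0,0)|>\frac12$. By Lemma \ref{L1}, $G(\cdot,0)\ge\frac25$ and $e^{-a\varphi(\cdot,0)}\ge c$ on a ball of fixed radius. So $E(0)\ge c_1(2/5)^q$. Choose $n_1\ge a^{-4}$ so that the first term in \eqref{E0} is less than half of this for every $n\ge n_1$. Then choose $m(n_2)$ so that the same holds for the second term when $n\le n_2$. This is a contradiction.
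\end{proof}

The constant $m(n_2)$ degenerates as $n_2\to\infty$, and the next three lemmas remove this defect. Fix
\begin{equation}\label{par}
\sigma=\frac1{8(L+1)},\qquad \theta=\frac{\sigma\theta_1^2}{192L}\le\min\{\sigma,\theta_1\}.
\end{equation}
For a given $m$, consider the statement
\begin{itemize}
\item[$(P_n)$] every $(n,m)$-admissible solution with $\varphi\ge\varphi(0,0)-\theta n$ on $Q_n$ satisfies $|u(0,0)|\le\frac12$.
\end{itemize}
No constant in the next two lemmas depends on $m$.

\begin{lemma}\label{L4}
There is $\beta\in(0,1)$ with the following property. Let $A>0$ and $k\ge100$, and assume $(P_j)$ for $n_1\le j\le k$. If a $(k,m)$-admissible solution satisfies $\varphi\ge\varphi(0,0)-A$ on $Q_k$, then
\[
\big(h+|\Pi|+|u|^2\big)(0,0)\le C(A)k^{-\beta}.
\]
\end{lemma}

\begin{proof}
Let $\mu=\theta/(8L)$ and $k_0=\max\{2n_1,\ 4(A+L)/\theta,\ 400/\mu\}$. Suppose that $k\ge k_0$, and take $(x_1,t_1)\in B_{\mu k}\times[-\mu k,0]$. The solution recentred at this point is $(k/2,m)$-admissible, and $(x_1,t_1)+Q_{k/2}\subset Q_k$. On this set, \eqref{loc2} gives
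\[
\varphi\ge\varphi(x_1,t_1)-A-L(2\mu k+1)\ge\varphi(x_1,t_1)-\theta k/2 .
\]
By $(P_{k/2})$, it follows that $|u|\le\frac12$ on $B_{\mu k}\times[-\mu k,0]$.

Apply \eqref{scal} with $\lambda=2$, and put $k'=\mu k/4$. For $t\in[-k',0]$ the new velocity $u'$ satisfies $|u'|\le1$ if $|x|\le2k'$. If $|x|\ge2k'$, then
\[
|u'|\le2\max\{1,2|x|/k\}\le|x|/k' .
\]
The conditions on the period and on the mass persist because $2\sqrt{k'}\le\sqrt k$. So the new solution is $(k',m)$-admissible, and $\varphi'\ge\varphi'(0,0)-A$ on $Q_{k'}$. The value of $h+|\Pi|+|u|^2$ at the origin has been multiplied by $4$.

Repeat this until $k_i=(\mu/4)^ik<k_0$; if $k<k_0$, take $i=0$. Then $k_i\ge100$, and Lemma \ref{L1} shows that the original value is at most $C4^{-i}$. With $\beta=\log4/\log(4/\mu)$ we have $4^{-i}=(k_i/k)^\beta\le(k_0/k)^\beta$.
\end{proof}

This decay gives the other half of the Hopf--Lax formula, with a power gain. Set $\delta=\beta/4$.

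\begin{lemma}\label{L5}
There are $n_3$ and $C_2$ with the following property. Let $n\ge n_3$, and assume $(P_j)$ for $n_1\le j\le n^{1/4}$. Given an $(n,m)$-admissible solution, put $\tau=\sigma n$. Then there is an $(L+1)$-Lipschitz function $\varphi_0$ on $\R^2$, equal to $\varphi(\cdot,-\tau)$ on $B_{n/2}$, such that
\begin{equation}\label{HL}
S(x,t)=\min_{y\in\R^2}\Big(\varphi_0(y)+\frac{|x-y|^2}{2(t+\tau)}\Big)
\end{equation}
satisfies
\[
|\varphi-S|\le C_2n^{1-\delta}\quad\text{on }B_{n/4}\times(-\tau,0].
\]
For points of this set, all minimizers in \eqref{HL} lie in $B_{n/2}$.
\end{lemma}

\begin{proof}
Extend $\varphi(\cdot,-\tau)$ from $B_n$ to an $L$-Lipschitz function $\hat\varphi$ on $\R^2$, and put
\[
\varphi_0(y)=\hat\varphi(y)-(|y|-n/2)_+ .
\]
By Lemma \ref{hopf}, minimizers satisfy $|x-y|\le2(L+1)\tau=n/4$. This proves the last assertion. Lemma \ref{L2} then gives $\varphi\le S+C\sqrt n$ on $B_{n/4}\times(-\tau,0]$.

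For the lower bound, let $r=\sqrt n$. Let $S_r$ be the average of $S$ over $B(x,r)\times[t,t+r]$ against a smooth nonnegative kernel of scale $r$. By Lemma \ref{hopf} and Jensen's inequality,
\[
\partial_tS_r+\tfrac12|\na S_r|^2\le0,\quad |\na S_r|\le L+1,\quad |\na^2_{x,t}S_r|\le C/r,\quad |S_r-S|\le C_3r .
\]
For $\varepsilon>0$, define
\[
\psi=S_r-(C_3+2L)r-\varepsilon(t+\tau).
\]
Then $\psi\le\varphi_0-2Lr$. In $B_n\times[-\tau,0]$, estimate \eqref{loc2} shows that $\psi<\varphi$ when $t\le r-\tau$. It also shows that $\psi<\varphi$ when $|x|\ge3n/4$, because $L(\tau+1)<n/4$ for large $n$.

Suppose that $\psi$ touches $\varphi$ in $B_n\times[-\tau,0]$, and let $(x_1,t_1)$ be a contact point with the smallest $t_1$. Then $|x_1|<3n/4$ and $t_1>r-\tau$. At this point,
\[
\na\varphi=\na\psi=:V,\qquad \Delta\varphi\ge-C/r,\qquad
\partial_t\varphi+\tfrac12|V|^2\le\partial_t\psi+\tfrac12|V|^2\le-\varepsilon .
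\]
Recentre at $(x_1,t_1)$ and apply the boost \eqref{boost} with this $V$. Then
\begin{equation}\label{touch}
\partial_t\tilde\varphi(0,0)\le-\varepsilon,\qquad \Delta\tilde\varphi(0,0)\ge-C/r .
\end{equation}

Let $k=n^{1/4}$, so that $k^2=r$. For $|x|\le k$ and $-k\le t\le0$, the point $(x_1+x+Vt,t_1+t)$ lies in $B_n\times[-\tau,t_1]$, where $\varphi\ge\psi$. Taylor's formula for $\psi$ gives
\[
\tilde\varphi(x,t)-\tilde\varphi(0,0)\ge\Big(\partial_t\psi(x_1,t_1)+\tfrac12|V|^2\Big)t-C\,\frac{|x|^2+t^2}r\ge-A,
\]
with $A$ independent of $n$ and $\varepsilon$. Moreover, $|\tilde u(x,t)|\le L+2+|x|/n$ for all $x$ and $-k\le t\le0$. After the scaling \eqref{scal} with $\lambda=1/(L+3)$, we therefore have a $(k,m)$-admissible solution to which Lemma \ref{L4} applies. Scaling back, we get
\[
\big(\tilde h+|\tilde\Pi|+|\tilde u|^2\big)(0,0)\le Cn^{-\delta}.
\]
Now \eqref{HJ} and \eqref{touch} imply $\varepsilon\le C_4n^{-\delta}$.

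So there is no contact when $\varepsilon=2C_4n^{-\delta}$. This means that $\varphi\ge S-C\sqrt n-2C_4\sigma n^{1-\delta}$.
\end{proof}

We can now close the induction.

\begin{lemma}\label{L6}
There is $m_0\in(0,1]$ such that, with $m=m_0$, statement $(P_n)$ holds for all $n\ge n_1$.
\end{lemma}

\begin{proof}
Let $N\ge\max\{n_1,n_3\}$ be a large constant, fixed below independently of $m$. Put $m_0=m(N/\theta)$. Since $\theta\le\theta_1$, Lemma \ref{L3} gives $(P_n)$ for $n_1\le n\le N/\theta$. It suffices to prove $(P_n)$ for $n>N/\theta$, assuming $(P_j)$ for $n_1\le j\le n/2$.

Take an $(n,m_0)$-admissible solution with $\varphi\ge\varphi(0,0)-\theta n$ on $Q_n$. It is $(R,m_0)$-admissible for $N\le R\le n$, and Lemma \ref{L5} applies at each of these scales. Let $C_5=2C_2\theta^{\delta-1}$, and let $F(R,\ell)$ be the assertion
\[
|\varphi(x,t)-\varphi(y,t)|\le\ell|x-y|+C_5R^{1-\delta}\quad\text{for all }(x,t),(y,t)\in Q_R .
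\]
For a minimizer $y$ in \eqref{HL}, call $z=|x-y|/(t+\tau)$ its speed. By Lemma \ref{hopf}, a bound on the speeds over a ball bounds the Lipschitz constant of $S(\cdot,t)$ on that ball.

\emph{The first scale.} Apply Lemma \ref{L5} at scale $n$, and let $(x,t)\in Q_{\theta n}$. Then $t+\tau\ge\sigma n/2$. By \eqref{loc2} and the hypothesis on $\varphi$,
\[
\tfrac12(t+\tau)z^2=S(x,t)-\varphi(y,-\tau)\le3L\theta n+Cn^{1-\delta}.
\]
By \eqref{par}, $z^2\le\theta_1^2/16+Cn^{-\delta}$. Hence $F(\theta n,\ell_0)$ holds with $\ell_0=\theta_1/4+Cn^{-\delta/2}$.

\emph{From one scale to the next.} Assume $F(R,\ell)$ with $N\le R\le n$. Apply Lemma \ref{L5} at scale $R$, so that now $\tau=\sigma R$. Let $(x,t)\in Q_{\sigma R}$, and let $y$ be a minimizer with speed $z>\ell$. Compare it with the point
\[
y'=y+\frac{z-\ell}z(x-y)\in B_{R/2}.
\]
Since $|y'-y|=(t+\tau)(z-\ell)$ and $|x-y'|=(t+\tau)\ell$, minimality gives
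\[
\tfrac12(t+\tau)(z^2-\ell^2)\le\varphi(y',-\tau)-\varphi(y,-\tau)\le\ell(t+\tau)(z-\ell)+C_5R^{1-\delta}.
\]
That is, $\frac12(t+\tau)(z-\ell)^2\le C_5R^{1-\delta}$. So every speed is at most $\ell+CR^{-\delta/2}$. As $\theta\le\sigma$, we obtain $F(\sigma R,\ell+CR^{-\delta/2})$.

\emph{The last scale.} Iterate along $R=\sigma^j\theta n$ until $N\le R<N/\sigma$. The increments of $\ell$ form a geometric series, so $F(R,\ell)$ holds with $\ell\le\theta_1/4+CN^{-\delta/2}$. For $(y,s)\in Q_R$, use this and Lemma \ref{L2} at scale $R$ to get
\[
\varphi(y,s)\ge\varphi(0,s)-\ell R-C_5R^{1-\delta}\ge\varphi(0,0)-\Big(\frac{\theta_1}4+C_6N^{-\delta/2}\Big)R .
\]
The constant $C_6$ does not depend on $N$ or $m_0$. Fix $N$ with $C_6N^{-\delta/2}\le\theta_1/2$. Since $n_1\le R\le N/\theta$, Lemma \ref{L3} gives $|u(0,0)|\le\frac12$.
\end{proof}

We return to the original problem on $\T^2$.

\begin{prop}\label{P1}
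Assume \eqref{bass} and $\nu=1$. Let $(h,u)$ be the smooth solution of \eqref{GS} on its maximal interval $[0,T^*)$, with $h_0\ge0$ and $\|\curl u_0\|_{L^1}\le\Gamma$. Suppose that, for some $r_0>0$,
\begin{equation}\label{nonc}
\int_{B(x,r_0)}h(y,t)\,dy\le m_0\quad\text{for all }x\text{ and all }t<T^* .
\end{equation}
Then $T^*=\infty$, and \eqref{bdd} holds.
\end{prop}

\begin{proof}
Pass to the moving frame, so that \eqref{NS} holds and $\langle u\rangle=0$. Then $\varphi$ is periodic. Let $\tau_0=\min\{1,r_0^2,T^*/2\}$.

Suppose that $K=|u(x_1,t_1)|$ is the maximum of $|u|$ on $\T^2\times[0,t_1]$, where $\tau_0\le t_1<T^*$ and $K$ is large. Recentre at $(x_1,t_1)$ and apply \eqref{scal} with $\lambda=1/K$. The result has period $K$, is $(n,m_0)$-admissible with $n=K^2\tau_0$, and satisfies $|u(0,0)|=1$. If $K\tau_0\ge1$, then $B_n$ contains a period cell. So the oscillation of $\varphi(\cdot,s)$ is at most $LK$ for $s\in[-n/2,0]$. By Lemma \ref{L2}, for $(y,s)\in Q_n$,
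\[
\varphi(y,s)\ge\varphi(0,s)-LK\ge\varphi(0,0)-CK .
\]
If $K\ge C'/\tau_0$ with $C'$ large, then $n\ge n_1$ and $CK\le\theta n$. This contradicts Lemma \ref{L6}. Therefore, on $[0,T^*)$,
\[
\|u(t)\|_{L^\infty}\le K_0:=\max\Big\{\sup_{s\le\tau_0}\|u(s)\|_{L^\infty},\ C'/\tau_0\Big\}.
\]
Now rescale by $\lambda=1/K_0$ around any point with $t\ge\tau_0$. Lemma \ref{L1} gives $h\le LK_0^2$ there.

By \eqref{vort}, $|d\bar u/dt|\le\Gamma K_0$. In the original frame, $h$ and $u$ are thus bounded on every bounded subinterval of $[0,T^*)$. Proposition \ref{cont} gives $T^*=\infty$, and the bounds above are \eqref{bdd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Take $b(h)=h$ and $c_0=1$, and let $m_0(\Gamma)$ be the constant of Lemma \ref{L6}. The total mass is conserved, so \eqref{nonc} holds with $r_0=\frac14$. The theorem follows from Propositions \ref{P1} and \ref{cont}.
\end{proof}

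\section{The proofs of Theorems \ref{Th2} and \ref{Th3}}\label{sec3}

We keep the normalization $\nu=1$, which does not affect \eqref{bass} or \eqref{osg}.

\begin{proof}[Proof of Theorem \ref{Th2}]
Suppose that the upper limit is less than $m_0$ for some $r>0$. Then there is $t_0<T^*$ such that every ball of radius $r$ carries mass at most $m_0$ for $t_0\le t<T^*$. On $[0,t_0]$ the function $h$ is bounded. Hence \eqref{nonc} holds for a smaller radius. Proposition \ref{P1} gives $T^*=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Along particle paths, $D_t\varrho(h)=-\varrho(h)\dv u$, and the set $\{h=0\}$ is transported. Hence $M=\int_{\T^2}\varrho(h)\,dx$ is conserved. By \eqref{rho} and \eqref{osg}, $s/\varrho(s)\to0$ as $s\to\infty$. For $r_0\le\frac14$ and $A>0$,
\[
\int_{B(x,r_0)}h\,dy\le\pi r_0^2A+M\sup_{s\ge A}\frac s{\varrho(s)} .
\]
Take $\Gamma=1+\|\curl u_0\|_{L^1}$, and let $m_0$ be the corresponding constant of Lemma \ref{L6}. Choosing first $A$ large and then $r_0$ small, we obtain \eqref{nonc}. Proposition \ref{P1} completes the proof.
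\end{proof}

\appendix
\section{Auxiliary estimates}\label{apA}

The first lemma contains two classical interior estimates; see \cite[Chapter III]{LSU} and \cite[Chapter VI]{Lieb}.

\begin{lemma}\label{para}
Let $Q=B_1\times[-1,0]\subset\R^2\times\R$, and let all functions be smooth on $Q$.

(i) If $\partial_tf+\dv(fu)=\Delta f$ and $|u|\le2$, then $|f(0,0)|\le C\|f\|_{L^1(Q)}$.

(ii) If $\partial_tf-\Delta f=\dv g_1+g_2$, then
\[
\|f(\cdot,0)\|_{C^{1/2}(B_{1/2})}\le C\|(f,g_1,g_2)\|_{L^\infty(Q)} .
\]
\end{lemma}

We also use the basic properties of the Hopf--Lax formula \cite[Section 3.3]{Evans}.

\begin{lemma}\label{hopf}
Let $\varphi_0$ be $\ell$-Lipschitz on $\R^2$, and put $S(x,t)=\min_y\big(\varphi_0(y)+\frac{|x-y|^2}{2t}\big)$ for $t>0$. Then $S\le\varphi_0$, the function $S$ is Lipschitz in $(x,t)$, and
\[
|\na S|\le\ell,\qquad \partial_tS+\tfrac12|\na S|^2=0\quad\text{a.e.}
\]
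Every minimizer satisfies $|x-y|\le2\ell t$. Moreover, $\na S(x,t)=(x-y)/t$ wherever $S(\cdot,t)$ is differentiable.
\end{lemma}

\begin{lemma}\label{Hardy}
Let $d(x,y)$ be the distance from $x$ to $y+\Lambda\mathbb Z^2$. For every compactly supported Lipschitz function $f\ge0$,
\[
\int_{\R^2}\frac{f(x)}{d(x,y)}\,dx\le C\int_{\R^2}\Big(|\na f|+\frac f\Lambda\Big)dx,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,\frac14]$ and supported in $[0,\frac12)$. Let $X$ be the $\Lambda$-periodic extension of $\chi(|x-y|/\Lambda)(x-y)/|x-y|$. Then $|X|\le1$ and $\dv X\ge1/d(\cdot,y)-C/\Lambda$. Multiply by $f$ and integrate by parts.
\end{proof}

\section{Local well-posedness and continuation}\label{apB}

For \eqref{SW} in the plane, local existence is proved in \cite{LPZ}. We give the short argument for \eqref{GS} on the torus, together with the continuation criterion used above.

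\begin{prop}\label{cont}
Assume \eqref{bass} and $\nu=1$. For $h_0,u_0\in C^\infty(\T^2)$ with $h_0\ge0$, system \eqref{GS} has a unique smooth solution on a maximal interval $[0,T^*)$, and $h\ge0$. If $T^*<\infty$, then $\|h(t)\|_{L^\infty}+\|u(t)\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{prop}

\begin{proof}
Extend $b$ smoothly to $\R$. For an integer $k\ge3$ and $|\alpha|\le k$, the Moser inequalities \cite[Chapter 2]{Majda} give
\begin{align*}
\|[\partial^\alpha,u\cdot\na]h\|_{L^2}+\|b(h)\dv u\|_{H^k}
&\le C(\|h\|_{L^\infty})\big(\|\na u\|_{L^\infty}\|h\|_{H^k}+\|\na u\|_{H^k}\big),\\
\|[\partial^\alpha,u\cdot\na]u\|_{L^2}&\le C\|\na u\|_{L^\infty}\|u\|_{H^k}.
\end{align*}
Let $E_k=\|h\|_{H^k}^2+\|u\|_{H^k}^2$. Integrating the pressure term by parts, we get
\begin{equation}\label{Hk}
E_k'+\|\na u\|_{H^k}^2\le C(k,\|h\|_{L^\infty})\big(1+\|\na u\|_{L^\infty}\big)E_k .
\end{equation}
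The same inequality holds for the Fourier--Galerkin approximations. With $k=3$ it gives an existence time depending only on $E_3(0)$, and all higher norms are bounded on that interval. Compactness yields a smooth solution. Uniqueness follows from an $L^2$-estimate of the difference of two solutions, in which the viscosity absorbs the terms containing the gradient of the velocity difference. Since $b(0)=0$, the sign of $h$ is preserved along particle paths.

Suppose now that $T^*<\infty$ and that $h$ and $u$ are bounded on $[0,T^*)$. Constants may now depend on these bounds, on $T^*$ and on the data. Put $X(t)=e+\sup_{s\le t}\|\na h(s)\|_{L^4}^4$. The heat kernel satisfies
\[
\|\na^2e^{s\Delta}h\|_{L^\infty}\le C\min\big\{s^{-1}\|h\|_{L^\infty},\ s^{-3/4}\|\na h\|_{L^4}\big\}.
\]
Split the Duhamel integral at $s=X(t)^{-1}$ to obtain
\[
\|\na u(t)\|_{L^\infty}\le C\log X(t)+C\int_0^t(t-s)^{-1/2}\|\na u(s)\|_{L^\infty}\,ds .
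\]
The singular Gronwall inequality gives $\|\na u(t)\|_{L^\infty}\le C\log X(t)$, a logarithmic bound of the type used in \cite{BKM}. Maximal $L^4$-regularity for the heat equation \cite[Chapter IV]{LSU} gives
\[
\int_0^t\|\na^2u\|_{L^4}^4\,ds\le C+C\int_0^t\big(\|\na h\|_{L^4}^4+\|\na u\|_{L^4}^4\big)ds\le C+C\int_0^tX\,ds .
\]
Differentiating the equation for $h$, we find
\[
\frac d{dt}\|\na h\|_{L^4}^4\le C\big(1+\|\na u\|_{L^\infty}\big)\|\na h\|_{L^4}^4+C\|\na^2u\|_{L^4}^4 .
\]
Hence $X(t)\le C+C\int_0^tX\log X\,ds$. So $X$ and $\|\na u\|_{L^\infty}$ are bounded on $[0,T^*)$. By \eqref{Hk} the solution extends past $T^*$, a contradiction.
\end{proof}

\end{document}
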